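\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\di}{\partial_\infty}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hrk}{\operatorname{rank}_h}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Hyperbolic rank of products of symmetric spaces\\
with buildings and hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hyperbolic rank of a metric space is the largest dimension of the
boundary of a hyperbolic space quasi-isometrically embedded in it. We
compute it for the product of any nonpositively curved symmetric space $X$
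with any thick Euclidean building $\Delta$: it equals
$\dim X-\rank X+\dim\Delta-1$. For every infinite hyperbolic group $G$, the
hyperbolic rank of $X\times G$ equals $\dim X-\rank X+\dim\di G$. Both
formulae come from a new obstruction to embeddings into products, which is
sharp in cases where neither the subexponential corank nor the hyperbolic
dimension is. We also determine exactly when a hyperbolic group embeds in a
product of hyperbolic planes, lines and at least one tree.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a metric space. We say that $X$ has {\em doubling corank at most
$c$} if there are a continuous map $\theta:X\to B$ to a separable metric
space with $\dim B\le c$, and a number $N$, with the following property. For
every $s\ge1$, any set of diameter at most $2s$ lying in one fibre of
$\theta$ is a union of $N$ sets of diameter at most $s$. For example, a
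nonpositively curved symmetric space is foliated by maximal flats, and has
doubling corank at most $\dim X-\rank X$.

The {\em hyperbolic rank} $\hrk X$ is the supremum of $\dim\di W$ over the
proper geodesic hyperbolic spaces $W$ that embed quasi-isometrically in $X$.
This invariant goes back to Gromov \cite{Gr}. Our main result bounds it for
a product by using the topology of one factor and only the coarse geometry
of the other.

\begin{thm}\label{thm:main}
Let $X$ be a complete CAT(0) space of doubling corank at most $c$, and let
$Y$ be any metric space with $\asdim Y\le b$, where $b\ge1$. Then
$$\hrk(X\times Y)\le c+b-1.$$
\end{thm}

By a {\em model manifold} we mean a nonempty finite product of Euclidean
spaces, symmetric spaces of noncompact type, and Hadamard manifolds of
curvature at most $-1$, all of positive dimension. Its rank is the largest
dimension of a flat. Our Euclidean buildings are discrete, have positive
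dimension, and have cocompact affine Weyl group. They may be reducible.

\begin{thm}\label{thm:rank}
Let $X$ be a model manifold.
\begin{itemize}
\item[(1)] For every thick Euclidean building $\Delta$,
$$\hrk(X\times\Delta)=\dim X-\rank X+\dim\Delta-1.$$
\item[(2)] For every infinite hyperbolic group $G$,
$$\hrk(X\times G)=\dim X-\rank X+\dim\di G.$$
\end{itemize}
In both cases the hyperbolic rank of the product is the sum of the
hyperbolic ranks of the two factors.
\end{thm}

For a symmetric space alone, the formula $\hrk X=\dim X-\rank X$ is due to
Leuzinger \cite{Le} (the lower bound) and Buyalo and Schroeder \cite{BS1}
(the upper bound). Part (1) completes the computation for products of
semisimple groups over local fields, and hence for their uniform lattices.
Additivity is not automatic. The trivalent tree $T$ has hyperbolic rank $0$,
while $T\times T$ contains a quasi-isometric copy of $\hyp^2$, see
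\cite{BDS}.

Buyalo and Lebedeva proved that $\asdim G=\dim\di G+1$ for every hyperbolic
group $G$, and that $G$ embeds quasi-isometrically in a product of that many
trees \cite{BL}. By \cite{BDS}, the trees can be taken trivalent. The next
result says that replacing all but one of them by hyperbolic planes never
saves a factor.

\begin{thm}\label{thm:planes}
Let $G$ be an infinite hyperbolic group, and let $b\ge1$ and $c,m\ge0$. There
is a quasi-isometric embedding
$$G\to(\hyp^2)^c\times T^b\times\R^m$$
if and only if $c+b\ge\asdim G$.
\end{thm}

Replacing all of them can save a factor, since $\hyp^{c+1}$ embeds in
$(\hyp^2)^c$ by a theorem of Brady and Farb \cite{BF}. Thus $\hyp^3$ embeds
in $\hyp^2\times\hyp^2$, but in no space $\hyp^2\times T\times\R^m$.

The closest earlier results are two obstructions of Buyalo and Schroeder,
the subexponential corank \cite{BS1} and the hyperbolic dimension
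\cite{BS2}. The second underlies the nonembedding theorem of \cite{BL}. For
the target in Theorem~\ref{thm:planes}, they give $\dim\di G\le c+b$ and
$\dim\di G\le 2c+b-1$ respectively, so neither excludes the example above.
Our two metric estimates, Lemmas~\ref{lem:count} and \ref{lem:narrow}, adapt
ideas from those papers. The new step is the topological
Proposition~\ref{pro:cylinder}, which shows that only the fibres crossing a
whole annulus can carry the dimension of the boundary.

We do not settle the question of \cite{BL} on products of universal covers
of hyperbolic manifolds with geodesic boundary, see
sect.~\ref{subsect:emb}.

\section{Preliminaries}

Products carry the maximum metric. A {\em compactum} is a compact metric
space, and $\dim$ is the covering dimension. The inequality $\asdim Y\le b$
means that $Y$ has uniformly bounded coverings of multiplicity at most $b+1$
with arbitrarily large Lebesgue number.

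\subsection{Cones}

Let $Z$ be a compactum with $\diam Z\le1$. For points $p=(z,t)$ and
$p'=(z',t')$ of $Z\times[0,\infty)$, put
$$D(p,p')=t+t'-2\min\{t,\ t',\ -\log|zz'|\}.$$
The function $D$ is continuous and vanishes on the diagonal. We write $\pr$
for the projection to $Z$. We say that {\em the cone over $Z$ embeds} in a
metric space $M$ if there are a map $F:Z\times[0,\infty)\to M$ and
$\la\ge1$ such that
\begin{equation}\label{eq:qi}
D(p,p')/\la-\la\le|F(p)F(p')|\le\la D(p,p')+\la
\end{equation}
for all $p$, $p'$.

Let $W$ be a proper geodesic hyperbolic space. After rescaling $W$, its
boundary $Z$ has a visual metric with parameter $e$ and diameter at most $1$.
Choose a ray $\gamma_z$ from the base point to each $z\in Z$. Then the
distance between $\gamma_z(t)$ and $\gamma_{z'}(t')$ differs from $D(p,p')$
by a bounded amount. Conversely, every compactum of diameter at most $1$
arises in this way from a space $W$ lying in a bounded neighborhood of these
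rays, namely its hyperbolic approximation. See \cite{BS3} for both facts.
Therefore
$$\hrk M=\sup\{\dim Z:\ \text{the cone over $Z$ embeds in $M$}\}.$$

\subsection{Dimension theory}

We use \v Cech cohomology with integer coefficients, and the following
classical facts about compacta, see \cite{HW}.

\begin{itemize}
\item[(D1)] Let $\varphi$ be a continuous map of a compactum $A$ to a metric
space. Collapsing each component of each fibre of $\varphi$ to a point gives
a compactum $A'$, and $\dim A'\le\dim\varphi(A)$. This is the monotone-light
factorization combined with Hurewicz's theorem on maps with zero-dimensional
fibres.

\item[(D2)] If $Z$ admits, for every $\ep>0$, a continuous map to a compactum
of dimension at most $n$ whose fibres have diameter at most $\ep$, then
$\dim Z\le n$.

\item[(D3)] If $\dim L\le n-1$, then every continuous map $L\to\R^n$ is a
uniform limit of continuous maps that omit $0$.

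\item[(D4)] If $\dim Z=n\ge1$, there is a continuous map $g$ from $Z$ to the
closed unit ball $B^n\subset\R^n$ such that, for $Z_0=g^{-1}(S^{n-1})$, the
homomorphism $g^*:H^n(B^n,S^{n-1})\to H^n(Z,Z_0)$ is nonzero. This follows
from the theorems of Alexandrov and Hopf.
\end{itemize}

If a connected set is covered by countably many sets, its diameter is at
most the sum of their diameters. To see this, apply the distance function
from one of its points and compare Lebesgue outer measures on the line.

\section{Auxiliary facts}

\begin{lem}\label{lem:approx}
Let $q:A\to A'$ be a continuous surjection of compacta, and let
$h:A\to\R^n$ be continuous. If $\diam h(q^{-1}(a))<\sigma$ for every
$a\in A'$, then there is a continuous map $h':A'\to\R^n$ with
$|h'\circ q-h|<\sigma$.
\end{lem}

\begin{proof}
For each $a\in A'$, choose $v_a\in h(q^{-1}(a))$. Since $q$ is closed, $a$
has a neighborhood $O_a$ such that $|h-v_a|<\sigma$ on $q^{-1}(O_a)$. Take a
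finite partition of unity $\{\chi_a\}$ subordinate to these neighborhoods,
and put $h'=\sum\chi_av_a$.
\end{proof}

\begin{pro}\label{pro:cylinder}
Let $Z$ be a compactum, $I=[0,1]$ and $n\ge1$. Suppose that for every
$\ep>0$ there are continuous surjections of compacta
$$q:Z\times I\to A',\qquad\psi:C\to L,$$
where $C=q(Z\times\{0\})\cap q(Z\times\{1\})$, such that
\begin{itemize}
\item[(i)] $\dim A'\le n$ and $\dim L\le n-1$;
\item[(ii)] every fibre of $q$, and every fibre of
$\psi\circ q:q^{-1}(C)\to L$, projects to a subset of $Z$ of diameter at
most $\ep$.
\end{itemize}
Then $\dim Z\le n-1$.
\end{pro}

The sets $C$ and $L$ are allowed to be empty.

\begin{proof}
Restricting $q$ to $Z\times\{0\}$ and using (D2), we get $\dim Z\le n$.
Assume that $\dim Z=n$, and take $g$ and $Z_0$ from (D4). Put $h=g\circ\pr$
and $\sigma=1/16$. Choose $\ep$ so that $g$ maps sets of diameter at most
$\ep$ to sets of diameter less than $\sigma$, and take the corresponding $q$
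and $\psi$.

We first construct a continuous map $f:A'\to\R^n$ such that
\begin{equation}\label{eq:f}
|f\circ q-h|<1/4,\qquad 0\notin f(C).
\end{equation}
Lemma~\ref{lem:approx} gives $f_1:A'\to\R^n$ with $|f_1\circ q-h|<\sigma$.
The same lemma, followed by (D3), gives $f_2:L\to\R^n\setminus\{0\}$ with
$|f_2\circ\psi\circ q-h|<2\sigma$ on $q^{-1}(C)$. The map
$f_2\circ\psi-f_1$ has norm less than $3\sigma$ on $C$. Extend it to a
continuous map on $A'$ of norm at most $3\sigma$, and add the extension to
$f_1$. The result satisfies \eqref{eq:f}.

Choose $\rho\in(0,1/2)$ with $|f|>\rho$ on $C$, and put
$$\Omega=\{v\in\R^n:|v|\ge\rho\},\qquad U=\{a\in A':|f(a)|<\rho\}.$$
Let $\omega$ generate $H^n(\R^n,\Omega)$. By the choice of $g$, the class
$g^*\omega\in H^n(Z,Z_0)$ is nonzero. By \eqref{eq:f}, the set
$q(Z_0\times I)$ misses $U$. Hence the maps $q_i(z)=q(z,i)$, $i=0,1$, are
homotopic as maps of pairs
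$$(Z,Z_0)\to(A',A'\setminus U).$$
Moreover, the straight-line homotopy joins $f\circ q_0$ to $g$ through maps
$(Z,Z_0)\to(\R^n,\Omega)$. Therefore the class
$$u=f^*\omega\in H^n(A',A'\setminus U)=H^n_c(U)$$
satisfies $q_0^*u=g^*\omega\ne0$.

Now put $U_i=U\setminus q_i(Z)$. These sets are open, and $U=U_0\cup U_1$
because $U$ misses $C$. In the Mayer--Vietoris sequence
$$H^n_c(U_0)\oplus H^n_c(U_1)\to H^n_c(U)\to H^{n+1}_c(U_0\cap U_1),$$
the last group vanishes, since $\dim A'\le n$. Thus $u=u_0+u_1$, where $u_i$
comes from $H^n(A',A'\setminus U_i)$. The map $q_i$ sends all of $Z$ into
$A'\setminus U_i$, so $q_i^*u_i=0$. As $q_0^*=q_1^*$, we obtain
$$q_0^*u=q_0^*u_0+q_1^*u_1=0,$$
a contradiction.
\end{proof}

The next lemma is a form of the diagonal construction of Brady and Farb
\cite{BF} and of Foertsch and Schroeder \cite{FS}.

\begin{lem}\label{lem:product}
If the cone over $Z_i$ embeds in $M_i$ for $i=1,2$, then the cone over
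$Z_1\times Z_2$ embeds in $M_1\times M_2$.
\end{lem}

\begin{proof}
The function $D$ of $Z_1\times Z_2$ is the maximum of the corresponding
functions of $Z_1$ and $Z_2$. Hence, if $F_1$ and $F_2$ satisfy
\eqref{eq:qi} with a common constant, so does the map
$((z_1,z_2),t)\mapsto(F_1(z_1,t),F_2(z_2,t))$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\theta:X\to B$ and $N$ be as in the definition of the doubling corank,
and put $d=\log_2N$. Let
$$F=(F_X,F_Y):Z\times[0,\infty)\to X\times Y$$
satisfy \eqref{eq:qi}. We verify the hypothesis of
Proposition~\ref{pro:cylinder} with $n=c+b$.

We may assume that $F_X$ is continuous. Indeed, every point $p$ has a
neighborhood that $F$ maps into the closed ball of radius $2\la$ about
$F(p)$. Take a locally finite partition of unity $\{\chi_i\}$ subordinate to
such neighborhoods of points $p_i$. Replace $F_X(p)$ by the barycenter of the
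points $F_X(p_i)$ with weights $\chi_i(p)$. In a complete CAT(0) space, the
barycenter depends continuously on the weights and lies in every closed ball
containing the points. The new map is therefore continuous and within $2\la$
of the old one. We enlarge $\la$ accordingly, and put
$\Theta=\theta\circ F_X$.

Fix a covering $\mathcal V$ of $Y$ with multiplicity at most $b+1$ and
Lebesgue number greater than $2\la$, whose members have diameter at most some
$\mu\ge1$. The interiors of the sets $F_Y^{-1}(V)$, $V\in\mathcal V$, form an
open covering $\mathcal V^*$ of $Z\times[0,\infty)$ of multiplicity at most
$b+1$.

\begin{lem}\label{lem:count}
Let $1\le s\le t$ and $E\subset Z\times[t-1,t]$. If $\Theta$ is constant on
$E$ and $\diam F_Y(E)\le s$, then $\pr E$ is covered by at most
$(6\la t/s)^d$ sets of diameter at most
$$\exp\bigl(1-t+\la(s+\la)/2\bigr).$$
\end{lem}

\begin{proof}
The set $F_X(E)$ lies in one fibre of $\theta$, and its diameter is at most
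$2\la t+\la\le3\la t$. Applying the doubling property
$\lceil\log_2(3\la t/s)\rceil$ times, we split $E$ into at most
$(6\la t/s)^d$ parts whose images under $F_X$ have diameter at most $s$.
Their images under $F$ then have diameter at most $s$ as well. For points
$p=(z,t_1)$ and $p'=(z',t_2)$ in one part, \eqref{eq:qi} gives
$D(p,p')\le\la(s+\la)$. Hence
$$-\log|zz'|\ge\frac{t_1+t_2-D(p,p')}2\ge t-1-\frac{\la(s+\la)}2.\qedhere$$
\end{proof}

\begin{lem}\label{lem:narrow}
For integers $r\ge\mu$, there are numbers $\delta(r)$, tending to $0$ as
$r\to\infty$, with the following property. If $E\subset Z\times[r,\infty)$ is
connected, $\Theta$ is constant on $E$, and $\diam F_Y(E)\le\mu$, then
$\diam\pr E\le\delta(r)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:count} with $s=\mu$ to $E\cap(Z\times[t-1,t])$ for each
integer $t>r$. This covers the connected set $\pr E$ by sets whose diameters
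add up to at most
$$\delta(r)=\sum_{t>r}(6\la t/\mu)^d
  \exp\bigl(1-t+\la(\mu+\la)/2\bigr),$$
the tail of a convergent series.
\end{proof}

Fix $\ep>0$, and put
$$J=(6\la^2)^d.$$
It is essential that $J$ does not depend on the radii $r$ and $R$, which we
now choose in turn. First take an integer $r\ge\mu$ with
$\delta(r)\le\ep/(3J)$. Then take $R>r$ so large that
\begin{equation}\label{eq:R}
R/\la\ge2\la r+\la+2\mu,\qquad
\exp\bigl(1+\la^2/2-R/2\bigr)\le\ep/(3J).
\end{equation}

Consider the compact annulus $A=Z\times[r,R]$. A partition of unity
subordinate to a finite subcovering of $\mathcal V^*$ gives a continuous map
$\nu:A\to P$ to a finite polyhedron with $\dim P\le b$. Each fibre of $\nu$
lies in a member of $\mathcal V^*$, so its image under $F_Y$ has diameter at
most $\mu$.

Call the components of the fibres of $(\Theta,\nu):A\to B\times P$
{\em leaves}, and let $q:A\to A'$ collapse every leaf to a point. By (D1),
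$$\dim A'\le c+b=n.$$
By Lemma~\ref{lem:narrow}, every leaf projects to a subset of $Z$ of diameter
at most $\ep/(3J)$.

Let $C=q(Z\times\{r\})\cap q(Z\times\{R\})$ and $K=q^{-1}(C)$. The compact
set $K$ is the union of the leaves that meet both ends of the annulus. For
$\beta\in B$, put $K_\beta=K\cap\Theta^{-1}(\beta)$. We claim that every
connected subset of $\pr K_\beta$ has diameter at most $\ep$.

Since each leaf in $K$ meets $Z\times\{r\}$, the first inequality in
\eqref{eq:R} gives
$$\diam F_Y(K)\le\diam F_Y(Z\times\{r\})+2\mu
  \le2\la r+\la+2\mu\le R/\la.$$
Hence Lemma~\ref{lem:count} applies to $K_\beta\cap(Z\times\{R\})$, with
$t=R$ and $s=R/\la$. By the second inequality in \eqref{eq:R}, the projection
of this set is covered by at most $J$ sets of diameter at most $\ep/(3J)$.
Every leaf in $K_\beta$ meets $Z\times\{R\}$, and its projection also has
diameter at most $\ep/(3J)$. Thus $\pr K_\beta$ is covered by at most $J$
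sets of diameter at most $\ep/J$, which proves the claim.

Now consider the compactum
$$\widehat K=(\Theta,\pr)(K)\subset B\times Z.$$
Let $L$ be obtained by collapsing the components of the fibres of the
projection $\widehat K\to B$. By (D1) and the assumption $b\ge1$,
$$\dim L\le c\le n-1.$$
The image in $\widehat K$ of a leaf of $K$ is connected and lies over one
point of $B$. So the composition $K\to\widehat K\to L$ is constant on leaves,
and it induces a continuous surjection $\psi:C\to L$. Each fibre of
$\psi\circ q$ projects into a component of some $\pr K_\beta$, and by the
claim this projection has diameter at most $\ep$.

All the hypotheses of Proposition~\ref{pro:cylinder} hold. Therefore
$\dim Z\le c+b-1$.
\qed

\section{Applications}

\subsection{Additivity of the hyperbolic rank}

\begin{lem}\label{lem:model}
Let $X$ be a model manifold, and put $c=\dim X-\rank X$. Then $X$ has
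doubling corank at most $c$, and the cone over some compactum containing a
topological $c$-cube embeds in $X$. Moreover, $\hrk X=c$.
\end{lem}

\begin{proof}
A product of maps with uniformly doubling fibres again has uniformly
doubling fibres. In view of Lemma~\ref{lem:product}, it suffices to check the
first two assertions for each factor.

For a Euclidean space, take $\theta$ constant. The cone over a point embeds
as a ray.

For a Hadamard manifold of curvature at most $-1$, fix a point at infinity,
and let $\theta$ be the projection to a horosphere along the geodesics ending
at that point. Its fibres are lines. The manifold is itself hyperbolic, with
boundary $S^c$.

For a symmetric space of noncompact type, the Iwasawa decomposition gives a
diffeomorphism $\mathrm N\times\mathrm A\to X$, $(u,a)\mapsto ua\cdot o$,
where $\dim\mathrm N=c$. Let $\theta$ be the first coordinate. Its fibres are
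maximal flats. By \cite{Le}, $X$ contains a quasi-isometrically embedded
Hadamard manifold of dimension $c+1$ with curvature bounded above by a
negative constant.

Finally, $\hrk X\ge c$ by the second assertion. The reverse inequality is
Theorem~\ref{thm:main} with $Y$ a point and $b=1$.
\end{proof}

Theorem~\ref{thm:rank} is a special case of the following statement.

\begin{thm}\label{thm:additive}
Let $X$ be a model manifold. Let $Y$ be a metric space with
$1\le\asdim Y<\infty$ and $\hrk Y\ge\asdim Y-1$. Then $\hrk Y=\asdim Y-1$ and
$$\hrk(X\times Y)=\hrk X+\hrk Y.$$
\end{thm}

\begin{proof}
Put $c=\hrk X$ and $b=\asdim Y$. Theorem~\ref{thm:main}, with a point as the
first factor, gives $\hrk Y\le b-1$. Together with Lemma~\ref{lem:model}, it
also gives $\hrk(X\times Y)\le c+b-1$.

Choose a compactum $Z$ of dimension $b-1$ whose cone embeds in $Y$. By
Lemmas~\ref{lem:product} and \ref{lem:model}, the cone over a compactum
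containing $[0,1]^c\times Z$ embeds in $X\times Y$. Multiplying a nonempty
compactum by an interval raises its dimension by one. Hence
$\hrk(X\times Y)\ge c+b-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(1) Put $b=\dim\Delta$. Then $\asdim\Delta=b$: the upper bound is proved in
\cite{LS}, and an apartment gives the lower bound. Bensaid and Nguyen
\cite{BN} proved that $T^b$ embeds quasi-isometrically in $\Delta$. For
$b\ge2$, the space $\hyp^b$ is quasi-isometric to a hyperbolic group, so it
embeds in $T^b$ by \cite{BDS}. For $b=1$ we use a line instead. Thus
$\hrk\Delta\ge b-1$, and Theorem~\ref{thm:additive} applies.

(2) By definition, $\hrk G\ge\dim\di G$. By \cite{BL},
$\asdim G=\dim\di G+1$. So Theorem~\ref{thm:additive} applies again.
\end{proof}

\subsection{Embedding and nonembedding results}\label{subsect:emb}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
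The space $(\hyp^2)^c\times\R^m$ has doubling corank at most $c$, and
$\asdim T^b\le b$. If the embedding exists, then Theorem~\ref{thm:main} and
\cite{BL} give
$$\asdim G=\dim\di G+1\le c+b.$$
Conversely, under this inequality $G$ embeds quasi-isometrically in
$T^{c+b}$ by \cite{BDS}, and $T$ embeds quasi-isometrically in $\hyp^2$.
\end{proof}

\begin{cor}\label{cor:real}
Let $p,a_1,\dots,a_l\ge2$ and $l,b,m\ge0$. There is a quasi-isometric
embedding
$$\hyp^p\to\hyp^{a_1}\times\dots\times\hyp^{a_l}\times T^b\times\R^m$$
if and only if
$$p\le\sum_{i=1}^l(a_i-1)+\max\{b,1\}.$$
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. By \cite{BF}, a product of
real hyperbolic spaces of dimensions $n_j\ge2$ contains a quasi-isometric
copy of the real hyperbolic space of dimension $1+\sum(n_j-1)$. For $b\le1$,
apply this to the spaces $\hyp^{a_i}$. For $b\ge2$, add one more factor
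$\hyp^b$, embedded in $T^b$.
\end{proof}

The hyperbolic rank is monotone under quasi-isometric embeddings, so we also
obtain obstructions for sources that are not hyperbolic.

\begin{cor}\label{cor:higher}
Let $X$, $X'$ be model manifolds, and let $Y$ be a metric space with
$\asdim Y\ge1$. If $X'$ embeds quasi-isometrically in $X\times Y$, then
$$\dim X'-\rank X'\le\dim X-\rank X+\asdim Y-1.$$
If a hyperbolic group $G$ embeds quasi-isometrically in $X\times Y$, then
$$\asdim G\le\dim X-\rank X+\asdim Y.$$
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:model}, and with \cite{BL}
for the second assertion.
\end{proof}

The second inequality applies, for instance, to undistorted hyperbolic
subgroups of a product of real and $p$-adic semisimple groups, with $Y$ the
Bruhat--Tits building of the $p$-adic part.

Finally, let $X^n$ be the universal cover of a compact hyperbolic
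$n$-manifold with nonempty geodesic boundary. Then $\asdim X^n=n-1$ by
\cite{BL}. For $k\ge1$, Theorem~\ref{thm:main} shows that a quasi-isometric
embedding
$$\hyp^p\to\hyp^{a_1}\times\dots\times\hyp^{a_l}\times(X^n)^k\times\R^m$$
requires $p\le\sum(a_i-1)+k(n-1)$. For $l=0$, this is the nonembedding
theorem of \cite{BL}.

Our argument does not decide whether $\hyp^{k(n-1)}$ embeds in $(X^n)^k$ for
$n\ge3$ and $k\ge2$, which is the question raised there. It also does not
extend to coarse embeddings, because the constant $J$ depends on the linear
lower bound in \eqref{eq:qi}.

\end{document}
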